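\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\kx}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{{\rm CH}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Symplectic automorphisms as translations]{Symplectic automorphisms of K3 surfaces as translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every symplectic automorphism of finite order of a complex projective K3 surface is a torsion translation along infinitely many covering families of curves of genus one. This answers a question of Huybrechts and Kemeny. It gives an effective form of Bloch's conjecture for these automorphisms, with the rational equivalences realized in the second symmetric product. We also determine all groups of symplectic automorphisms that admit such a family. For non-cyclic finite groups there is a topological obstruction, carried by the transcendental lattice.
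\end{abstract}
\maketitle

\subsection{}
Let $X$ be a complex projective K3 surface, with two-form $\sigma$ and transcendental lattice $T(X)$. If $f$ is a symplectic automorphism, i.e.\ $f^*\sigma=\sigma$, then Bloch's conjecture predicts $f^*=\id$ on $\CH^2(X)$. This is by now a theorem, see \ref{ss:earlier}. It says that $x+z$ and $f(x)+z$ lie on a rational curve in some symmetric product $X^{(k)}$, but it gives no control over the auxiliary cycle $z$ or over $k$.

Huybrechts and Kemeny \cite{HK} proved the first cases in arbitrarily large degree by establishing something much more precise. Let $G$ be a group of symplectic automorphisms. By an \emph{invariant family} for $G$ we mean an algebraic family of integral curves $C_t\subset X$ of geometric genus one which dominates $X$ and such that every $C_t$ is preserved by $G$. For $G=\langle f\rangle$ we speak of an invariant family for $f$.

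In \cite{HK} invariant families avoiding the fixed points are constructed for the generic member of one of the three series of moduli spaces of symplectic involutions described in \cite{vGS}. Some components for the orders $3$, $5$, and $7$ are discussed as well. The following problem is left open there.

\begin{question}\label{q:HK}
Does every symplectic automorphism of finite order admit an invariant family whose general member avoids the fixed points?
\end{question}

\subsection{}
Our main result answers this for all orders, all components of the moduli space, and all surfaces in them, generic or not.

\begin{theorem}\label{thm:main}
Let $f$ be a symplectic automorphism of finite order $n>1$ of a complex projective K3 surface. Then $f$ admits invariant families of arbitrarily large degree. The general curve in each of them avoids the fixed points of $f,\ldots,f^{n-1}$, and $f$ acts on its normalization as the translation by a point of order $n$.
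\end{theorem}

The triviality of the action on the Chow group thereby takes the following effective form.

\begin{corollary}\label{cor:eff}
For general $x\in X$, the cycle $n[x]-n[f(x)]$ is the divisor of a rational function on a single integral curve of geometric genus one, and the two cycles
$$x+f^2(x)\quad\text{and}\quad 2f(x)$$
lie on an irreducible rational curve in $X^{(2)}$. For every $x\in X$ they lie on a connected union of rational curves in $X^{(2)}$. In particular, $f^*=\id$ on $\CH^2(X)$.
\end{corollary}

The relations in $X^{(2)}$ alone imply the last assertion, for they give $(f_*-\id)^2=0$ on a torsion free group. Both the genus and the degree two are smallest possible, because $X$ is not uniruled.

One would like to have Theorem \ref{thm:main} for automorphisms of infinite order and for groups. In this generality it is false, and we determine exactly when an invariant family exists. For a finite group $G$, call a class in $H^2(X,\ZZ)$ \emph{equivariant} if it is the first Chern class of a $G$-equivariant topological line bundle, i.e.\ if it comes from $H^2_G(X,\ZZ)$.

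\begin{theorem}\label{thm:groups}
A group $G$ of symplectic automorphisms of a complex projective K3 surface $X$ admits an invariant family if and only if one of the following holds:\\
i) $G$ is finite, abelian, generated by at most two elements, and every class in $T(X)$ is equivariant.\\
ii) $G$ is infinite and preserves every fibre of a genus one fibration on $X$.
\end{theorem}

The condition on $T(X)$ is automatic for cyclic groups. By \cite{Nik}, the other groups that occur in i) are
\begin{equation}\label{eqn:five}
(\ZZ/2)^2,\quad \ZZ/4\times\ZZ/2,\quad \ZZ/6\times\ZZ/2,\quad (\ZZ/3)^2,\quad(\ZZ/4)^2.
\end{equation}
For each of them the condition holds on a dense set of projective deformations of $(X,G)$ and fails on another dense set, see Section \ref{sec:comments}.

\subsection{}\label{ss:earlier}
After \cite{HK}, the equality $f^*=\id$ on $\CH^2(X)$ was proved by Voisin \cite{Voi} for all symplectic involutions, using Prym varieties, and by Huybrechts \cite{Huy} for all finite orders, using derived categories. Du and Liu \cite{DL} treated automorphisms preserving an elliptic fibration, Li, Yu, and Zhang \cite{LYZ} surfaces of Picard number at least three, and Chen and Li \cite{CL} the remaining case. So the last sentence of Corollary \ref{cor:eff} is known, and we only add a short proof that is uniform in $n$. The arguments just quoted do not produce invariant families, and to our knowledge Question \ref{q:HK} had remained open beyond the cases in \cite{HK}.

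\subsection{}
The proof of Theorem \ref{thm:main} takes place on $X$ itself. We arrange rational curves in a closed chain which is rotated by $f$ (Section \ref{sec:cycles}). The resulting stable map of genus one has a non-trivial equivariant deformation (Section \ref{sec:defo}), and since rational curves do not move, this deformation smooths the chain (Section \ref{sec:proof}). The rational curves are supplied by the theorem of Chen, Gounelas, and Liedtke \cite{CGL}. They may have arbitrary singularities and may pass through the fixed points.

Without a group action, smoothing rational curves to curves of genus one goes back to Bogomolov and Mumford \cite{MM}; see also \cite{CG}. Rigid chains of rational curves appear in \cite{BHT,LL}. A passage commented out in the arXiv source of \cite{HK} considers smoothing an irreducible invariant rational curve, and our dimension estimate is the equivariant version of the one in that paper.

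For Theorem \ref{thm:groups}, proved in Section \ref{sec:groups}, we return to the strategy of \cite{HK} and start from special elliptic K3 surfaces, but use fibrations without sections and isogenies of their fibres.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant curves of genus one}\label{sec:curves}

For a finite group $G$ of symplectic automorphisms, let $\Sigma\subset X$ be the finite set of points with non-trivial stabilizer. We first observe that the condition on the fixed points in Question \ref{q:HK} comes for free.

\begin{proposition}\label{prop:transl}
Let $\{C_t\}$ be an invariant family for a group $G$ of symplectic automorphisms. Then the general $C_t$ avoids any given finite subset of $X$, and $G$ acts on its normalization by translations. If $G$ is finite, this action is free.
\end{proposition}

\begin{proof}
We may assume that the base is a smooth curve $B$. Let $\kd$ be the normalization of the total space $\kc\subset B\times X$, with its induced $G$-action and its dominant morphism $H:\kd\to X$. After shrinking $B$, the morphism $\kd\to B$ is smooth and its fibres are the normalizations of the $C_t$.

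The form $H^*\sigma$ is a non-zero section of $\omega_\kd$, a line bundle that is trivial on the fibres. Hence its zero locus is a union of fibres, which we remove. Then $H$ is \'etale, so the preimage of a finite set is finite. Locally on $B$ we have $H^*\sigma=dt\wedge\eta_t$, with $\eta_t$ a non-zero one-form on the fibre. As $G$ fixes $\sigma$ and $t$, it fixes $\eta_t$ and thus acts by translations. If $G$ is finite, the general $C_t$ avoids $\Sigma$, and the action is free.
\end{proof}

\begin{lemma}\label{lem:uncount}
Let $G$ be finite. Consider stable maps $h:D\to X$ of arithmetic genus one such that $g\circ h\cong h$ for all $g\in G$. If their images cover a non-empty open subset of $X$ in the classical topology, then $G$ admits an invariant family.
\end{lemma}

\begin{proof}
Such a curve $D$ has at most one non-rational component, and the image of this component is $G$-invariant. Since $X$ contains only countably many rational curves, we obtain uncountably many $G$-invariant integral curves of geometric genus one. In each of the countably many linear systems on $X$, the curves with these properties form a constructible set. One of these sets has positive dimension.
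\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant stable maps}\label{sec:defo}

Let $G$ be a finite group of symplectic automorphisms of $X$, and let $\kx\to S$ be the restriction of the universal deformation of $X$ to the fixed locus of $G$. Then $S$ is a smooth analytic germ with tangent space $H^1(X,\kt_X)^G\cong H^{1,1}(X)^G$, and $G$ acts symplectically on the fibres. A non-zero class $\beta\in\NS(X)^G$ stays of type $(1,1)$ exactly along a smooth hypersurface $S_\beta\subset S$.

By a \emph{free $G$-map} we mean a non-constant stable map $h:D\to X$ of arithmetic genus one, together with a free action of $G$ on $D$ for which $h$ is equivariant. The group $G$ then acts on the universal deformation of $h$ as a stable map to the fibres of $\kx\to S$. Let $M$ be the fixed locus in its base, with the reduced structure, and let $M_0$ be the fibre of $M\to S$ over the point $[X]$.

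All maps parametrized by $M$ are $G$-equivariant. As stable maps have finite automorphism groups, the maps along a non-constant arc in $M_0$ are not all isomorphic.

\begin{proposition}\label{prop:dim}
Let $h:D\to X$ be a free $G$-map and $\beta=h_*[D]$. Then $M$ maps to $S_\beta$ and
$$\dim M\geq\dim S_\beta+1.$$
In particular, $\dim M_0\geq1$.
\end{proposition}

\begin{proof}
Put $T^i={\rm Ext}^i([h^*\Omega_X\to\Omega_D],\ko_D)$, with the complex in degrees $-1$ and $0$. Only $T^1$ and $T^2$ can be non-zero. The base of the universal deformation is the zero set of a holomorphic map germ $S\times T^1\to T^2$. Since $G$ is finite, this Kuranishi map can be chosen equivariant. Hence $M$ is the zero set of a map
$$S\times(T^1)^G\to(T^2)^G.$$
Riemann--Roch gives
$$\dim T^1-\dim T^2=\chi(D,h^*\kt_X)+3p_a(D)-3=0.$$
The complex $[h^*\Omega_X\to\Omega_D]$ descends along the \'etale cover $D\to D/G$. Therefore, passing to invariants divides the Euler characteristic by $|G|$, and $\dim(T^1)^G=\dim(T^2)^G$. This shows $\dim M\geq\dim S=\dim S_\beta+1$. Finally, $\beta$ is the class of a curve on every fibre to which $h$ deforms, so $M$ maps to $S_\beta$.
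\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles of rational curves}\label{sec:cycles}

We use two facts about a complex projective K3 surface $X$.

\smallskip
(R1) Every ample linear system on $X$ contains a divisor all of whose components are rational \cite{MM}, \cite[Thm.\ 1.1]{LL}.

(R2) There are infinitely many rational curves on $X$ \cite{CGL}.
\smallskip

To a reduced curve $Z\subset X$ we attach a bipartite graph $\Gamma(Z)$. Its vertices are the irreducible components of $Z$ and the points at which $Z$ has at least two analytic branches. Each branch at such a point is an edge, joining the point to the component containing the branch. Thus the edges at a component are distinct points of its normalization. The graph is connected if $Z$ is, and it is a subgraph of $\Gamma(Z')$ whenever $Z\subset Z'$.

In this section $f$ has finite order $n>1$ and $G=\langle f\rangle$.

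\begin{lemma}\label{lem:graph}
For every $k$ there exists a connected $G$-invariant reduced curve $Z\subset X$ with rational components such that $b_1(\Gamma(Z))\geq k$ and at least $k$ components of $Z$ lie on circuits of $\Gamma(Z)$.
\end{lemma}

\begin{proof}
Take the support of an ample divisor as in (R1), add $\rho(X)+1$ distinct rational curves, and then add all translates under $G$. The resulting curve $Z$ is connected. Its components satisfy a non-trivial relation in ${\rm Pic}(X)$, so there is a non-constant rational function $u$ on $X$ which is regular and invertible outside $Z$.

Resolve $u$ to a morphism to $\PP^1$. All but finitely many fibres are smooth, and these have no rational components because $X$ is not uniruled. So $u$ is constant on only finitely many rational curves. By (R2) there is a rational curve $R\not\subset Z$ on which $u$ is not constant.

On the normalization of $R$ the function $u$ has a zero and a pole. These are two distinct points, both mapping to $Z$. Hence adding $R$ and its translates to $Z$ creates a new circuit, passing through the vertex $R$. Now repeat this $k$ times.
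\end{proof}

For an oriented edge $e$ of a graph, $\bar e$ denotes the same edge with the opposite orientation. A path is \emph{reduced} if no edge $e$ in it is immediately followed by $\bar e$. The next lemma is well known.

\begin{lemma}\label{lem:walk}
Let $\Gamma$ be a finite connected graph without loops, with all valences at least two, and with $b_1(\Gamma)\geq2$. Then for any oriented edges $e,e'$ there is a reduced path beginning with $e$ and ending with $e'$.
\end{lemma}

\begin{proof}
Write $e\rightsquigarrow e'$ if such a path exists. This relation is transitive, and $e\rightsquigarrow e'$ implies $\bar e'\rightsquigarrow\bar e$. By connectedness, any two edges are related for some choice of orientations. It therefore suffices to prove $e\rightsquigarrow\bar e$ for all $e$.

Let $A=\{a\mid e\rightsquigarrow a\}$. If $A$ contains both $a$ and $\bar a$ for some $a$, then $e\rightsquigarrow a\rightsquigarrow\bar e$. Suppose it does not. If $a\in A$ ends at $v$, then the other ${\rm val}(v)-1$ edges at $v$, oriented away from $v$, belong to $A$. In particular, no second edge of $A$ ends at $v$. The set $V$ of end points of the edges in $A$ thus satisfies
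$$\sum_{v\in V}({\rm val}(v)-1)\leq|A|=|V|.$$
So all $v\in V$ have valence two, and every edge in $A$ starts in $V$. Then $V$ and $A$ form a circle which is a connected component of $\Gamma$, contradicting $b_1(\Gamma)\geq2$.
\end{proof}

\begin{proposition}\label{prop:cycle}
For every $k\geq2$ there is a free $G$-map $h:D\to X$ with the following properties:\\
i) $D$ is a cycle of smooth rational curves, each mapping birationally onto its image.\\
ii) The two branches of $D$ at any node map to distinct branches of $h(D)$.\\
iii) $h(D)$ has at least $k$ irreducible components.
\end{proposition}

\begin{proof}
Take $Z$ as in Lemma \ref{lem:graph} and successively remove the vertices of valence one from $\Gamma(Z)$. The remaining graph $\Gamma$ is $G$-invariant, contains all circuits, and satisfies the assumptions of Lemma \ref{lem:walk}.

Choose an edge $e_1$ of $\Gamma$, oriented from a point to a component. By the lemma there is a reduced path which begins with $e_1$, passes through all edges of $\Gamma$, and ends with $f(e_1)$. Write it as
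$$e_1,\ e_1',\ e_2,\ e_2',\ \ldots,\ e_\ell,\ e_\ell',\ e_{\ell+1}=f(e_1).$$
Here $e_i\neq e_i'$ are branches of one component $R_i$, and $e_i'\neq e_{i+1}$ are branches at one point of $X$. Extend the notation to all $i\in\ZZ/n\ell\ZZ$ by $e_{i+\ell}=f(e_i)$, $e'_{i+\ell}=f(e_i')$, and $R_{i+\ell}=f(R_i)$.

For each $i$ take a separate copy $D_i$ of the normalization of $R_i$, and glue $e_i'\in D_i$ to $e_{i+1}\in D_{i+1}$. This defines $h:D\to X$ with i)--iii). The isomorphisms $D_i\to D_{i+\ell}$ induced by $f$ give an action of $G$ on $D$ for which $h$ is equivariant. It is free on the set of components and on the set of nodes, and hence free.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h:D\to X$ be as in Proposition \ref{prop:cycle}. By Proposition \ref{prop:dim} there is a non-constant arc $\Delta\to M_0$ through $h$. It yields a family $\kd\to\Delta$ and a map $H:\kd\to X$ whose restrictions $h_t:D_t\to X$ to the fibres are equivariant.

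We claim that $H$ has rank two somewhere. Otherwise every irreducible component of $\kd$ is mapped to a fixed irreducible curve, and so $H(\kd)\subset h(D)$. At a node of $D$ that is smoothed in the family, the germ of $\kd$ is irreducible and therefore maps into a single branch of $h(D)$. This is excluded by ii), so no node is smoothed. Each component of $D_t$ is then the normalization of the corresponding curve $R_i$. The gluing points cannot move either, since two distinct branches meet in an isolated point. Hence all $h_t$ are isomorphic, which is a contradiction.

So the curves $h_t(D_t)$ cover an open subset of $X$. A small deformation of $D$ is either smooth or again a cycle of rational curves. As $X$ is not uniruled, the general $D_t$ is smooth. Its image $C_t$ is an integral $G$-invariant curve of geometric genus one, and as in Lemma \ref{lem:uncount} these curves belong to an invariant family.

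For $t\to0$ the curves $C_t$ converge to a cycle with support $h(D)$. By iii), their degree with respect to any ample line bundle is at least $k$, and $k$ was arbitrary. The remaining assertions follow from Proposition \ref{prop:transl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
Fix an invariant family. A general $x\in X$ lifts to the normalization $E$ of one of its curves, on which $f$ is a translation of order $n$. By Abel's theorem, $nx\sim nf(x)$ and $x+f^2(x)\sim2f(x)$ on $E$. The second pencil is a rational curve in $E^{(2)}$ and maps to a rational curve in $X^{(2)}$.

These rational curves have bounded degree. Passing to the limit gives a connected union of rational curves for every $x$. Finally, $\CH^2(X)$ is torsion free by \cite{Roi} and generated by the classes of general points. So $n[x]=n[f(x)]$ implies $f^*=\id$, as in \cite{HK}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
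\section{Arbitrary groups}\label{sec:groups}

This section proves Theorem \ref{thm:groups}.

\subsection{}
Suppose $G$ is infinite and $\{C_t\}$ is an invariant family. The class $c=[C_t]$ is invariant and $c^2\geq0$. The group $G$ acts faithfully on $H^2(X,\ZZ)$ and trivially on $T(X)\oplus\ZZ c$. If $c^2>0$, the orthogonal complement of this sublattice is definite, and $G$ would be finite. So $c^2=0$, and the $C_t$ are fibres of a genus one fibration. This gives ii), and the converse is clear.

From now on $G$ is finite. If it admits an invariant family, then it is a subgroup of an elliptic curve by Proposition \ref{prop:transl}. We may therefore assume
$$G\cong\ZZ/n\times\ZZ/m,\qquad m\mid n,\qquad N:=|G|.$$

\subsection{}
Let $\Lambda=H^2(X,\ZZ)$ and $\Nm=\Nm_G=\sum_{g\in G}g^*$. The lattice $\Lambda^G$ is non-degenerate and primitive in the unimodular lattice $\Lambda$. Hence every linear form on $\Lambda^G$ is given by some $A\in\Lambda$, and for $c\in\Lambda^G$ one finds
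\begin{equation}\label{eqn:norm}
c\in\Nm(\Lambda)\iff(c.a)\equiv0\ (N)\ \text{ for all }a\in\Lambda^G.
\end{equation}
Let $K\subset\Lambda^G$ be the subgroup of equivariant classes. It does not change under equivariant deformations of $X$.

\begin{lemma}\label{lem:top}
One has $\Lambda^G/K\cong\ZZ/m$. If $h:E\to X$ is a free $G$-map with $E$ smooth, and $c=h_*[E]$, then
$$K=\{a\in\Lambda^G\mid(a.c)\equiv0\ (N)\}.$$
In particular, $c\in\Nm(\Lambda)$ if $G$ is cyclic.
\end{lemma}

\begin{proof}
Consider the spectral sequence $H^p(G,H^q(X,\ZZ))\Rightarrow H_G^{p+q}(X,\ZZ)$. Since $H^1(X,\ZZ)=0$, the group $K$ is the kernel of
$$d_3:\Lambda^G\to H^3(G,\ZZ)\cong\ZZ/m.$$
Let $Y$ be the minimal resolution of $X/G$, a K3 surface, and let $W\subset Y$ be the exceptional curve. As $\Sigma$ has real codimension four, $H^3_G(X,\ZZ)$ injects into
$$H^3_G(X\setminus\Sigma,\ZZ)=H^3(Y\setminus W,\ZZ)\cong H_1(Y,W;\ZZ)\subset H_0(W,\ZZ).$$
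It is thus torsion free. So the finite group $H^3(G,\ZZ)$ maps to zero in it, i.e.\ $d_3$ is surjective.

The image of $H^2_G(E,\ZZ)=H^2(E/G,\ZZ)$ in $H^2(E,\ZZ)$ consists of the classes of degree divisible by $N$. This gives one inclusion. Conversely, suppose $a\in\Lambda^G$ and $N\mid(a.c)$. Then $h^*a$ is equivariant. By naturality, $d_3(a)$ lies in the image of
$$d_2:H^1(G,H^1(E,\ZZ))\to H^3(G,\ZZ).$$
But $G$ acts on $E$ by translations, so the source is ${\rm Hom}(G,\ZZ^2)=0$, and $a\in K$. The last assertion follows from (\ref{eqn:norm}).
\end{proof}

As $T(X)\subset\Lambda^G$ is orthogonal to all curves, the lemma shows that the condition $T(X)\subset K$ in i) is necessary.

\subsection{}
For the converse we need enough special surfaces. Call a genus one fibration a \emph{$G$-fibration} if $G$ preserves all its fibres. Then $G$ acts freely on the general fibre. For the standard facts on Weyl groups and periods used below see \cite{HuyK3}.

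\begin{lemma}\label{lem:fib}
Suppose $\NS(X)$ contains a primitive isotropic class $F$ with $F\in\Nm_{\langle g\rangle}(\Lambda)$ for all $g\in G$. Then $X$ has a $G$-fibration.
\end{lemma}

\begin{proof}
The class $F$ is invariant, and we may assume that it lies in the closure of the positive cone. Let $\kappa$ be an invariant ample class. Since $F$ lies in the closure of a Weyl chamber, only finitely many $(-2)$-classes $\delta$ satisfy $(\delta.\kappa)>0>(\delta.F)$. For general $t\gg0$, the class $\kappa+tF$ therefore lies in a chamber whose closure contains $F$. This chamber is $G$-invariant, so the unique element of the Weyl group taking it to the ample cone commutes with $G$. Applying this element, we may assume that $F$ is nef. Then $|F|$ is a pencil of curves of genus one, and $\ko(F)$ has no higher cohomology.

Let $g\neq\id$ and $F=\Nm_{\langle g\rangle}(A)$. Then $(A.\sigma)=0$, so $A\in\NS(X)$. Cyclic permutation of the factors defines a $\langle g\rangle$-linearization of $\ko(F)=\bigotimes_i(g^i)^*\ko(A)$, for which $g$ acts trivially on the fibres over its fixed points. By the holomorphic Lefschetz formula, the trace of $g$ on $H^0(X,\ko(F))$ equals its trace on $H^0(X,\ko)\oplus H^2(X,\ko)$, which is $2$. Hence $g$ acts trivially on the two-dimensional space $H^0(X,\ko(F))$.
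\end{proof}

\begin{lemma}\label{lem:dense}
Let $\beta\in\NS(X)^G$ be ample. The points $s\in S_\beta$ such that $\kx_s$ has a $G$-fibration and $\NS(\kx_s)^G$ has rank two are dense in $S_\beta$.
\end{lemma}

\begin{proof}
By \cite{Nik}, the group $G$ is cyclic of order at most eight or one of the groups (\ref{eqn:five}), and its image in ${\rm O}(\Lambda)$ is unique up to conjugation. Each of these groups occurs as the group of torsion sections of an elliptic K3 surface, acting by translations \cite{GS}. Apply Lemma \ref{lem:top} to the fibres of that surface and to the cyclic subgroups of $G$. We obtain a primitive isotropic $F\in\Lambda^G$ with $F\in\Nm_{\langle g\rangle}(\Lambda)$ for all $g$. In particular, $\Lambda^G$ has signature $(3,r)$ with $r\geq1$.

The isometries of $\Lambda$ commuting with $G$ preserve these properties of $F$. They induce a subgroup of finite index in ${\rm O}(\Lambda^G)$, hence a lattice in ${\rm O}(3,r)$. The orbits of a lattice on the quadric of real isotropic lines are dense \cite[Lem.\ 8.5]{Mos}.

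Given $t\in S_\beta$, choose an isotropic line in $H^{1,1}(\kx_t,\RR)^G$. Together with $\beta$ it spans a hyperbolic plane. We may assume that $\RR F$ is arbitrarily close to this line. Then there are periods in $\Lambda^G\otimes\CC$, arbitrarily close to that of $\kx_t$, which are orthogonal to $\beta$ and $F$. For a very general one, the invariant algebraic classes span $\QQ\beta+\QQ F$. Now apply Lemma \ref{lem:fib}.
\end{proof}

\subsection{}
Assume now $T(X)\subset K$. We construct an invariant family in four steps.

\smallskip
\emph{Step 1: The polarization.}
By Lemma \ref{lem:dense}, some equivariant deformation of $X$ has a $G$-fibration. Let $F_1\in\Lambda^G$ be its fibre class. By Lemma \ref{lem:top} and our assumption, $a\mapsto-(a.F_1)/N$ is an integral linear form on $T(X)$. It is given by some $A\in\Lambda$, and then $\beta:=F_1+\Nm(A)$ lies in $\NS(X)^G$. Adding a large ample class to $A$, we may assume that $\beta$ is ample. Then
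\begin{equation}\label{eqn:beta}
K=\{a\in\Lambda^G\mid(a.\beta)\equiv0\ (N)\}.
\end{equation}
From now on $S_\beta$ is a small connected representative of the germ, over which $\beta$ stays ample, and $\kx$ denotes the family over it.

\smallskip
\emph{Step 2: A free $G$-map on a special fibre.}
For very general $t\in S_\beta$, the lattice $\NS(\kx_t)^G$ has rank one. The Hodge loci of the non-zero invariant isotropic classes of bounded degree with respect to $\beta$ are locally finite and do not contain $t$. So Lemma \ref{lem:dense}, applied near $t$, yields a fibre $X'=\kx_s$ with $\NS(X')^G$ of rank two and with a $G$-fibration whose fibre class $F$ satisfies
\begin{equation}\label{eqn:large}
(\beta.F)\geq2N^2(\beta.\beta)^2.
\end{equation}
Write $\NS(X')^G=\ZZ F\oplus\ZZ w$ and $\beta=uF+Iw$ with $I>0$. Then $I$ divides $(\beta.\beta)$, and every class in $\NS(X')^G$ has the form $a\beta+bF$ with $a,b\in\frac1I\ZZ$. If $R\subset X'$ is a horizontal curve, then $\Nm(R)$ has $a>0$, and thus
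\begin{equation}\label{eqn:deg}
(R.F)\geq\frac{(\beta.F)}{IN}\geq2IN.
\end{equation}

By (\ref{eqn:beta}) and Lemma \ref{lem:top}, the homomorphisms $\Lambda^G\to\ZZ/N$ defined by $\beta$ and $F$ have the same kernel. Hence the first is a multiple of the second. By (\ref{eqn:norm}), $\beta=k'F+\Nm(A')$ with $k'>0$ and $A'\in\Lambda$, and necessarily $A'\in\NS(X')$.

For $j\gg0$, the class $A'+j\beta$ is ample and so, by (R1), a sum of rational curves. The norm of a vertical component is a positive multiple of $F$. Collecting these terms, we get
\begin{equation}\label{eqn:class}
(1+jN)\beta=k_0F+\sum_{i=1}^{\ell}\Nm(R_i),
\end{equation}
with $k_0>0$ and with horizontal rational curves $R_i$, not necessarily distinct. The homomorphisms defined by $k_0F$ and by $F$ both have kernel $K$, which has index $m$. So $k_0$ is prime to $m$.

Comparing the coefficients of $F$ in (\ref{eqn:class}), we may assume $\Nm(R_1)=a\beta-bF$ with $a,b>0$. Choose $q\geq\ell$ divisible by $mI$, put $R_{\ell+1}=\ldots=R_{\ell+q}=R_1$, and let $k=k_0+qb$. Then $k$ is prime to $m$, $k\geq q/I$, and
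\begin{equation}\label{eqn:class2}
kF+\sum_{i=1}^{\ell+q}\Nm(R_i)=(1+jN+qa)\beta.
\end{equation}

Let $E$ be a general fibre. It meets the reduced curve $Z=\bigcup_{g,i}g(R_i)$ transversally in smooth points. Write $E=\CC/(\ZZ\omega_1+\ZZ\omega_2)$ in such a way that $G$ is generated by the translations by $\omega_1/n$ and $\omega_2/m$. Consider the isogeny
$$E'=\CC/(\ZZ\omega_1+\ZZ k\omega_2)\to E$$
of degree $k$. As $k$ is prime to $m$, the subgroup generated by $\omega_1/n$ and $k\omega_2/m$ maps isomorphically onto $G$. So the action of $G$ lifts to $E'$.

The $k(R_i.F)$ points of $E'$ over $R_i$ meet at least $k(R_i.F)/N$ orbits. By (\ref{eqn:deg}), this number is at least $2q\geq\ell+q$. Hence we can choose points $p_i\in E'$ over $R_i$, for $i=1,\ldots,\ell+q$, in pairwise distinct orbits. At each point $g(p_i)$ attach a copy of the normalization of $g(R_i)$, which we call a \emph{tail}. The result is a free $G$-map $h:D\to X'$. Its class (\ref{eqn:class2}) is a multiple of $\beta$, and the two branches at each node are mapped isomorphically onto smooth transversal curve germs.

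\smallskip
\emph{Step 3: No deformation of $h$ within $X'$ smooths a node.}
Consider a deformation $h_t:D_t\to X'$ over a disc. Near a given node the family has an equation $xy=\tau(t)$, where $y$ restricts to a coordinate on the tail. Choose coordinates on a ball around the image of the node such that $\sigma=du\wedge dv$.

The circle $\gamma_t=\{|y|=\varepsilon\}$ bounds a piece of $D_t$ which deforms the tail minus a disc. Its image, completed by a two-chain in the ball, is a cycle homologous to the image of the tail. The integral of $\sigma$ over this cycle vanishes, and $\sigma$ restricts to zero on $D_t$. So Stokes' theorem gives $\oint_{\gamma_t}u\,dv=0$.

On the other hand, expand
$$u=\sum_{i\geq0}u_i(t)x^i+\sum_{i\geq1}u'_i(t)y^i,\qquad v=\sum_{i\geq0}v_i(t)x^i+\sum_{i\geq1}v'_i(t)y^i.$$
Then
$$\frac1{2\pi\sqrt{-1}}\oint_{\gamma_t}u\,dv=\sum_{i\geq1}i\,\tau^i\,(u_iv_i'-u_i'v_i).$$
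By transversality, $u_1v_1'-u_1'v_1\neq0$ at $t=0$. The right hand side is therefore $\tau$ times a unit, and $\tau=0$.

\smallskip
\emph{Step 4: Deforming back to $X$.}
By Step 3, the component $E'$ and the tails persist in any deformation of $h$ within $X'$ over a reduced base. The tails do not move, and $E'$ remains an \'etale cover of a fibre. This fibre determines the cover and the attaching points up to finitely many choices.

Let $M\to S_\beta$ be the germ attached to $h$ in Section \ref{sec:defo}, and let $\kd\to M$ be the universal curve. Pick a point $y\in E'$ which is not a node of $D$. By what we have just seen, $y$ is an isolated point of its fibre under the evaluation map $\kd\to\kx$. By Proposition \ref{prop:dim},
$$\dim_y\kd\geq\dim S_\beta+2=\dim\kx.$$
So the image of $\kd$ contains an open subset of $\kx$.

Since $\kx\to S_\beta$ is projective, the space of stable maps of genus one and class (\ref{eqn:class2}) to its fibres is proper over $S_\beta$, and so is its $G$-fixed locus. The images of the $G$-fixed stable maps thus form a closed analytic subset of the connected manifold $\kx$. It contains an open subset and hence is all of $\kx$. In particular it contains $X$, and Lemma \ref{lem:uncount} provides an invariant family. This completes the proof of Theorem \ref{thm:groups}.\qed

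%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further comments}\label{sec:comments}

For the groups (\ref{eqn:five}) both alternatives occur. The projective surfaces with an invariant family are dense in $S$ by Lemma \ref{lem:dense}, applied to all invariant polarizations of the fibres. On the other hand, $K\neq\Lambda^G$ by Lemma \ref{lem:top}. So we can choose $a\in\Lambda^G\setminus K$ with $\RR a$ close to $\RR\,{\rm Re}(\sigma)$, and a rational invariant class $\beta\in a^\perp$ close to a K\"ahler class. A very general nearby deformation on which $\beta$ is algebraic is projective, and its transcendental lattice $\beta^\perp\cap\Lambda^G$ contains $a$. On such a surface every element of $G$ admits an invariant family, but $G$ does not.

Lemma \ref{lem:top} also shows why the construction of \cite{HK}, which works in a primitive class, cannot reach the other two series of involutions. The class of an invariant family has the form $A+f^*A$ with $A\in\NS(X)$. For the very general surface in those series, $\NS(X)=\ZZ L\oplus E_8(-2)$ with $f^*=-\id$ on the second summand \cite{vGS}. So only even multiples of $L$ can occur.

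Finally, let $f$ be symplectic of infinite order, and assume that there is no genus one fibration all of whose fibres are preserved by $f$. Then for very general $x$, no integral curve of geometric genus one contains both $x$ and $f(x)$. Indeed, such curves come in countably many families of dimension at most one. If the assertion failed, then in one of these families the closed subset $\{(t,x)\mid x,f(x)\in C_t\}$ would be the whole total space. This would be an invariant family, contradicting Theorem \ref{thm:groups}. So for these automorphisms the equality $[x]=[f(x)]$ of \cite{LYZ,CL} cannot be realized on a single curve of genus one. We do not know whether it can be realized by a chain of torsion translations on several such curves.

\end{document}
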